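\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\border}[1]{\overline{\Sigma^{[#1]}\Pi\Sigma}}

\title{Elementary Symmetric Polynomials and the Optimal Border Top Fan-in in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen both lower bounds of Orzel (2025).
First, in characteristic $p$, the elementary symmetric polynomial of degree $d$ in $n$ variables needs formulas of size $\Omega(n\log n)$ whenever $p\le d\le n/2$. This is tight for fixed $d<p^2$.
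Our main result concerns border depth-three circuits of unrestricted size, for which Orzel showed that top fan-in $\Omega(n)$ can be necessary.
Over algebraically closed fields of characteristic $p$, we determine the top fan-in needed for polynomials of degree $d$ in $n$ variables, for all $n$ and $d$, up to a factor depending only on $p$.
It is $\Theta(n^{d-p})$ for fixed $d\ge p$, and $\binom{n+d}{d}^{1-o(1)}$ when both parameters grow.
It is unbounded already for two variables, where in characteristic two it is $\Theta(d^{0.346\ldots})$.
The proof rests on an exact description, through Witt vectors, of truncated products of affine polynomials.
\end{abstract}

\section{Introduction}
Over a field $\FF$, the \emph{elementary symmetric polynomials} $e_d^n$ in the variables $x_1,\dots,x_n$ are defined by
\begin{equation}\label{eq:gen}
\prod_{i=1}^n(1+tx_i)=\sum_{d=0}^n t^d e_d^n .
\end{equation}
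This identity links two questions: how large a formula for $e_d^n$ must be, and what can be computed with a few products of affine polynomials. Orzel \cite{Orz25} studied both in positive characteristic.

For the first question, he extended the $\Omega(d(n-d))$ bound of \cite{CKSV22} to every field. That bound is linear for fixed $d$ and does not depend on the characteristic. We show that the formula size does depend on it.

\begin{theorem}\label{thm:formulas}
Let $1\le d\le n/2$. If $0<\chr(\FF)\le d$, then every formula for $e_d^n$ has size $\Omega(n\log n)$. Over any field, every such formula has size $\Omega(n\min\{d^2,\log n\})$. The implied constants are absolute.
\end{theorem}

For the second question, let $\border{k}$ be the class of polynomials that can be approximated by a sum of $k$ products of affine polynomials, with any number of factors (see Section~\ref{sec:border}). We call the least such $k$ the \emph{border top fan-in} of the polynomial. Kumar \cite{Kum20} proved that it is at most two for every complex form. Orzel's main theorem states that, in positive characteristic, some polynomial in $n$ variables has border top fan-in $\Omega(n)$.

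We determine the optimal bound. Let $\FF$ be algebraically closed of characteristic $p$, and let $K_p(n,d)$ be the largest border top fan-in of a polynomial in $n$ variables of degree at most $d$. For $\alpha\in\NN^n$, write $|\alpha|=\sum_i\alpha_i$, and let $v_p$ be the $p$-adic valuation, with $v_p(0)=\infty$. Define
\[
\Gamma=\left\{\alpha\in\NN^n \;:\; v_p\!\left(\frac{|\alpha|!}{\alpha_1!\cdots\alpha_n!}\right)\le v_p(|\alpha|)\right\},
\qquad
\kappa_p(n,d)=\max_D\frac{|D|}{|\Gamma\cap D|}.
\]
The maximum is over the nonempty \emph{down-sets} $D\subseteq\{\alpha:|\alpha|\le d\}$, that is, the subsets closed under decreasing coordinates.

\begin{theorem}\label{thm:main}
For every prime $p$ there is a constant $C_p$ such that, for all $n,d\ge1$,
\[
\kappa_p(n,d)\le K_p(n,d)\le C_p\,\kappa_p(n,d).
\]
Moreover, the following hold for fixed $p$.
\begin{enumerate}
\item[(a)] If $d\le p$, then $K_p(n,d)\le2$. For fixed $d\ge p$, we have $K_p(n,d)=\Theta(n^{d-p})$.
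\item[(b)] For fixed $n\ge2$, we have $K_p(n,d)=\Theta(d^{\,n-\log_p\lambda})$, where $\lambda<p^n$ is the algebraic integer defined below.
\item[(c)] As $\min\{n,d\}\to\infty$, we have $K_p(n,d)=\binom{n+d}{d}^{1-o(1)}$, and $C_p$ can be replaced by $2+o(1)$.
\end{enumerate}
\end{theorem}

The number $\lambda$ comes from the carries in base-$p$ addition. For $0\le a,b<n$, let $H_{ab}$ be the number of $\delta\in\{0,\dots,p-1\}^n$ with $\lfloor(a+|\delta|)/p\rfloor=b$. Then $\lambda$ is the unique $z>0$ for which the matrix
\begin{equation}\label{eq:H}
H(z)=\big(H_{ab}\,z^{-1-b}\big)_{0\le a,b<n}
\end{equation}
has spectral radius one. For $n=p=2$, it is the largest root $3.145\ldots$ of $z^3-3z^2-3z+8$, so $K_2(2,d)=\Theta(d^{0.346\ldots})$. By (b), no function of the number of variables bounds the border top fan-in in any positive characteristic.

We also settle the multilinear case, and we obtain a lower bound over every field of characteristic $p$.

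\begin{corollary}\label{cor:main}
Fix a prime $p$.
\begin{enumerate}
\item[(a)] Over an algebraically closed field of characteristic $p$, the largest border top fan-in of a multilinear polynomial in $n$ variables is $\Theta(2^n/n^p)$.
\item[(b)] Over any field of characteristic $p$, some $f\in\FF_p[x_1,\dots,x_n]$ of degree at most $d$ has border top fan-in at least $\kappa_p(n,d)/(1+\log_p(d+1))$.
\end{enumerate}
\end{corollary}

All of these lower bounds pass to forms in $n+1$ variables by homogenizing.

\subsection{Motivations}
\subparagraph*{Algebraic Complexity.}
Over a large field, interpolation in \eqref{eq:gen} gives Ben-Or's formula of size $O(n^2)$. The bound of \cite{CKSV22,Orz25} is therefore tight when $d$ and $n-d$ are both $\Omega(n)$. For small $d$, Shpilka and Wigderson \cite{SW01} used power sums to obtain size $O(nd^3\log d)$ in characteristic zero. In Proposition~\ref{prop:upper} we lower this to $O(nd^2\log^2d)$, so the second bound of Theorem~\ref{thm:formulas} is within $O(\log^2d)$ of optimal there when $2\le d\le\sqrt{\log n}$.

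A formula over $\FF_2$ is also a Boolean formula. Over that field, a lower bound of $\Omega(n\log n)$ for fixed $d\ge2$ follows from the work of Fischer, Meyer and Paterson \cite{FMP82}. Theorem~\ref{thm:formulas} covers every positive characteristic and allows constants from any extension field.

\subparagraph*{Border Complexity.}
Kumar's theorem is based on a fact from \cite{Shp02}: for every complex form $f$ of degree $d$, some product of affine polynomials agrees with $1+f$ up to degree $d$. The number of factors needed in Kumar's model was related to border Waring rank in \cite{Kum20,DGIJL22}. In characteristic $p$ such a product need not exist, and it is natural to ask exactly when it does. Corollary~\ref{cor:sym} gives the answer.

\subparagraph*{Positive Characteristic.}
Orzel's hard polynomial is multilinear of degree $p+1$, and his proof applies Newton's identity in that degree. Theorem~\ref{thm:main}(a) shows that $p+1$ is the first degree in which Kumar's phenomenon fails, and that $\Omega(n)$ is optimal in that degree. The set $\Gamma$ records the corresponding obstructions in all degrees.

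\subsection{Proof techniques}
\subparagraph*{Proof of Theorem~\ref{thm:formulas}.}
As in \cite{FMP82}, we use an extremal formula, in which the two inputs of each product gate must involve nearly the same variables. We measure this with exponential weights, in the manner of Hansel's lemma \cite{Han64}. A random restriction then leaves a polynomial in a few sums of univariate polynomials. A transcendence argument shows that, for some variable $x_i$, the derivatives of these univariate polynomials span $1,x_i,\dots,x_i^{d-1}$. This is impossible when $d\ge p$, and otherwise it requires $\binom{d+1}{2}$ occurrences of $x_i$.

\subparagraph*{Proof of Theorem~\ref{thm:main}.}
Modulo monomials of high degree, the invertible products of affine polynomials form a group. We show that this group has exactly one parameter for each exponent in $\Gamma$. The lower bound follows by counting dimensions in monomial quotients.

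For the upper bound, it suffices to span the space of polynomials by a few translates of the tangent space of this group. We do so in two ways. When $n$ and $d$ are large, we adapt the stationarity argument of Blomenhofer and Casarotti \cite{BC23}, which goes back to \cite{Adl88,Nen17}, to a reducible representation. When $n$ is fixed, we use Borel's fixed point theorem to pass to monomial ideals, much as in border apolarity \cite{BB21}. We then prove that every down-set contains many points of $\Gamma$.

\begin{note}
Theorem~\ref{thm:formulas} improves the earlier bound only for $d=o(\log n)$. We do not determine the formula size when $d$ lies between $\log n$ and $o(n)$.

Unlike Orzel's example, the hard polynomials of Theorem~\ref{thm:main} are not explicit. Attaining the optimal bound explicitly would give new lower bounds for general circuits. Indeed, a quartic form with a circuit of size $s$ is a sum of $O(s)$ products of two quadratic forms \cite{VSBR83}, so its border top fan-in is $O(s)$, whereas $K_2(n,4)=\Theta(n^2)$.
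\end{note}

\subsection{Summary}
Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:formulas} proves Theorem~\ref{thm:formulas} and the accompanying upper bounds. Section~\ref{sec:products} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, using two counting estimates that are proved in Appendix~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and $x^\alpha=\prod_ix_i^{\alpha_i}$. Logarithms in estimates have base two unless indicated. Let $\binom{|\alpha|}{\alpha}$ be the multinomial coefficient and let $c(\alpha)$ be its $p$-adic valuation. If $s_p$ denotes the sum of the base-$p$ digits, Legendre's formula gives
\begin{equation}\label{eq:legendre}
(p-1)\,c(\alpha)=\sum_i s_p(\alpha_i)-s_p(|\alpha|).
\end{equation}
Thus $c(\alpha)$ is the sum of the carries when $\alpha_1,\dots,\alpha_n$ are added in base $p$, and $c(p\alpha)=c(\alpha)$.

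\subsection{Algebraic Formulas}
A formula is a binary tree of addition and multiplication gates whose leaves are labeled by variables or constants. Its \emph{size} is the number of leaves labeled by variables. It is \emph{read-$r$} if each variable labels at most $r$ leaves. Differentiating \eqref{eq:gen} gives
\begin{equation}\label{eq:der}
\frac{\partial e_j^n}{\partial x_i}=\sum_{k=0}^{j-1}(-x_i)^k\,e_{j-1-k}^n .
\end{equation}

\subsection{Border Complexity}\label{sec:border}
We say that $f\in\border{k}$ if some sum of $k$ products of affine polynomials over $\FF(\varepsilon)$ equals $f+\varepsilon g$ with $g\in\FF[\varepsilon][x]$. After scaling by a power of $\varepsilon$, this is the definition used in \cite{Orz25}. When $\FF$ is algebraically closed, it is equivalent to the following: for some $m$, the polynomial $f$ lies in the Zariski closure of the set of sums of $k$ products of $m$ affine polynomials over $\FF$ (see \cite[Section 20.6]{BCS97}).

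\subsection{Algebraic Geometry}\label{sec:ag}
We use the following facts over an algebraically closed field. A statement holds for a \emph{general} point if it holds on a dense open set.
\begin{enumerate}
\item[(G1)] A polynomial map $\FF^M\to\FF^N$ whose differential is surjective at some point has dense image. If a polynomial map has dense image, then its general fiber is nonempty and has dimension $M-N$.
\item[(G2)] Every component of the zero set of $N$ polynomials in $\FF^M$ has dimension at least $M-N$.
\item[(G3)] A connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point \cite[Theorem 10.4]{Bor91}.
\item[(G4)] In characteristic $p$, the closure of the image of a polynomial map of degree at most $\delta$ in $M$ variables contains at most $(\delta p)^M$ points with coordinates in $\FF_p$. This follows from B\'ezout's inequality, as the closure has dimension at most $M$ and degree at most $\delta^M$ (see \cite[Chapter 8]{BCS97}).
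\end{enumerate}

\subsection{Witt Vectors}\label{sec:witt}
For this material, see \cite[II.6]{Ser79} and \cite[V.16]{Ser88}. Let $R$ be a commutative $\FF_p$-algebra. The ring $W(R)$ of Witt vectors consists of the sequences $w=(w_0,w_1,\dots)$ over $R$. Its addition has the form
\begin{equation}\label{eq:wittadd}
(u+w)_j=u_j+w_j+S_j(u_0,\dots,u_{j-1},w_0,\dots,w_{j-1})
\end{equation}
for fixed polynomials $S_j$ over $\FF_p$, with $S_0=0$. It is an algebra over the $p$-adic integers $\ZZ_p$, and we write $[a]=(a,0,0,\dots)$. If $R$ is a perfect field, then $p^\nu W(R)$ is the set of vectors whose first $\nu$ coordinates vanish.

The Artin--Hasse series $E(z)=\exp\big(\sum_{j\ge0}z^{p^j}/p^j\big)=1+z+\cdots$ has coefficients in $\ZZ_p$, so it can be reduced modulo $p$. The series
\[
E(w;z)=\prod_{j\ge0}E\big(w_jz^{p^j}\big)
\]
satisfies $E(u+w;z)=E(u;z)E(w;z)$. Hence $E(\Lambda w;z)=E(w;z)^\Lambda$ for $\Lambda\in\ZZ_p$.

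\section{Formulas for the Elementary Symmetric Polynomials}\label{sec:formulas}
Theorem~\ref{thm:formulas} will follow from a statement about read-$r$ formulas.

\begin{proposition}\label{prop:read}
Let $n$ be sufficiently large, let $1\le d\le n^{1/5}$, and let $r\le\frac1{200}\log n$. If $e_d^n$ has a read-$r$ formula over $\FF$, then $\chr(\FF)$ is zero or greater than $d$, and $r\ge\binom{d+1}{2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
We may assume that $n$ is large. For $d>\log n$, the theorem follows from the bound $\Omega(d(n-d))$ of \cite[Theorem 1.1]{Orz25}, which holds over every field. Otherwise, take a formula of size $s$ and set to zero every variable that occurs more than $2s/n$ times. This leaves a read-$(2s/n)$ formula for $e_d^{n'}$ with $n'\ge n/2$. By Proposition~\ref{prop:read}, either $2s/n>\frac1{200}\log n'$, or $2s/n\ge\binom{d+1}{2}$ and the characteristic is zero or greater than $d$.
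\end{proof}

To prove the proposition, we may take $\FF$ algebraically closed. For $X\subseteq[n]$, let $\mathcal S_X$ be the set of polynomials $\sum_{j\le d}b_je_j(x_i:i\in X)$ with $b_j\in\FF$ and $b_d=1$. By \eqref{eq:gen}, assigning constants to the variables in $Y\subseteq X$ maps $\mathcal S_X$ into $\mathcal S_{X\setminus Y}$.

Consider all pairs $(X,\Phi)$ in which $\Phi$ is a read-$r$ formula in the variables of $X$ that computes a member of $\mathcal S_X$. If $x_i$ occurs $r_i$ times in $\Phi$, put $\omega(Y)=\sum_{i\in Y}4^{-r_i}$ for $Y\subseteq X$. The total weight $\omega(X)$ takes finitely many values, and we fix a pair that maximizes it. Comparison with the given formula shows that $\omega(X)\ge n4^{-r}\ge\sqrt n$.

Let $X_v$ be the set of variables occurring below a vertex $v$. Call a product gate \emph{proper} if variables occur below both of its children.

\begin{lemma}\label{lem:weights}
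The sum of $\omega(X_v)$ over the proper gates $v$ is at most $2r\,\omega(X)$.
\end{lemma}
\begin{proof}
Let $v$ be proper, with children $g$ and $h$. The polynomial at $g$ is not constant, since replacing $g$ by a constant would increase the total weight. It therefore has a zero. Assign this zero to the variables in $X_g$ and replace $v$ by $0$. We lose the weight of $X_g$, while each variable in $X_h\setminus X_g$ loses an occurrence and has its weight multiplied by at least four. No other weight decreases. Maximality gives
\[
3\,\omega(X_h\setminus X_g)\le\omega(X_g),
\]
and the same holds with $g$ and $h$ exchanged. Adding the two inequalities yields
\[
\omega(X_g\setminus X_h)+\omega(X_h\setminus X_g)\le\omega(X_g\cap X_h).
\]
Hence $\omega(X_v)\le2\,\omega(X_g\cap X_h)$. A given variable occurs below both children of fewer than $r$ gates, so summing over $v$ proves the lemma.
\end{proof}

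For $S\subseteq X$, call a proper gate $v$ \emph{large} if $|X_v\cap S|\ge2$. Let $t(S)$ be the number of large gates.

\begin{lemma}\label{lem:sample}
There is a set $S\subseteq X$ with $|S|>2t(S)+d$.
\end{lemma}
\begin{proof}
Let $J=\lceil\frac14\log n\rceil$. For $0\le j<J$, form $S_j$ by including each $i\in X$ independently with probability $2^{-j}4^{-r_i}$. A proper gate $v$ is large with probability at most $\min\{1,4^{-j}\omega(X_v)^2\}$. For every $z>0$, splitting the sum at $2^j=z$ shows that $\sum_{j\ge0}2^j\min\{1,4^{-j}z^2\}\le4z$. By Lemma~\ref{lem:weights},
\[
\sum_{j<J}2^j\,\mathbb E\,t(S_j)\le8r\,\omega(X).
\]
Since $\mathbb E|S_j|=2^{-j}\omega(X)\ge n^{1/4}$, some $j$ satisfies $\mathbb E\,t(S_j)\le(8r/J)\,\mathbb E|S_j|\le\frac14\mathbb E|S_j|$. For this $j$, the expectation of $|S_j|-2t(S_j)$ is at least $\frac12n^{1/4}>d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:read}]
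Take $S$ from Lemma~\ref{lem:sample}, put $t=t(S)$, and set the variables outside $S$ to zero. The formula now computes some $f=\sum_{j\le d}b_je_j\in\mathcal S_S$. Each proper gate that is not large computes a univariate polynomial, whose degree is at most the number of occurrences of its variable below the gate. Regard the maximal such gates as leaves. Apart from the $t$ large gates, only additions and multiplications by constants remain.

Cut the two edges entering each large gate. This divides the tree into $2t+1$ parts. Part $a$ computes a linear combination of the outputs of its large gates, plus a polynomial
\[
u_a=\sum_{i\in S}\varphi_{ai}(x_i).
\]
Each leaf belongs to one part. Counting constants as having degree zero, we get $\sum_a\deg\varphi_{ai}\le r$ for every $i$. Working upward through the parts, we also get $f=\Psi(u_1,\dots,u_{2t+1})$ for some polynomial $\Psi$.

Put $y_k=\sum_{j>k}b_je_{j-1-k}$ for $0\le k<d$. By \eqref{eq:der} and the chain rule, every $i\in S$ satisfies
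\begin{equation}\label{eq:chain}
\sum_{k<d}(-x_i)^ky_k=\sum_a\frac{\partial\Psi}{\partial u_a}(u)\,\varphi_{ai}'(x_i).
\end{equation}
Let $\mathcal K$ be the field generated over $\FF$ by the $u_a$ and the $y_k$. Since $y_{d-1}=1$, its transcendence degree is at most $2t+d<|S|$. Thus some $x_i$ is transcendental over $\mathcal K$. For this $i$, equation \eqref{eq:chain} remains an identity in $\mathcal K[z]$ when the displayed $x_i$ is replaced by a new variable $z$.

The $y_k$ have distinct degrees, so they are linearly independent over $\FF$. Apply to the coefficients of the identity an $\FF$-linear map $\mathcal K\to\FF$ that sends one $y_k$ to $1$ and the others to $0$. We conclude that
\[
1,z,\dots,z^{d-1}\in\operatorname{span}_\FF\{\varphi_{ai}'(z):a\in[2t+1]\}.
\]
In characteristic $p$, no derivative contains the monomial $z^{p-1}$, so $d<p$. Finally, for each $j\in[d]$, the monomials $z^{j-1},\dots,z^{d-1}$ are independent modulo polynomials of degree less than $j-1$. Hence at least $d-j+1$ of the $\varphi_{ai}$ have degree at least $j$. Summing over $j$ gives $r\ge\binom{d+1}{2}$.
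\end{proof}

We end the section with upper bounds. The first follows the divide-and-conquer formulas for modular counting in \cite{FMP82}. The second refines the power-sum construction of \cite{SW01}.

\begin{proposition}\label{prop:upper}
In characteristic $p$, for fixed $d$, the polynomial $e_d^n$ has formulas of size $O(n(\log n)^{\lfloor\log_pd\rfloor})$. In characteristic zero, it has formulas of size $O(nd^2\log^2d)$ for all $d\ge2$.
\end{proposition}
\begin{proof}
Taking logarithms verifies that $1-z=\prod_{p\nmid m}E(z^m)^{-1/m}$ over $\ZZ_p$. In characteristic $p$, it follows that
\[
\prod_i(1-tx_i)=\prod_{p\nmid m}E\big(w^{(m)};t^m\big)^{-1/m},\qquad w^{(m)}=\sum_i[x_i^m].
\]
So $e_d^n$ is a polynomial, independent of $n$, in the coordinates $w^{(m)}_j$ with $mp^j\le d$. Split the variables into two halves and use \eqref{eq:wittadd}. By induction on $j$, the coordinate $w_j^{(m)}$ has formulas of size $O(n\log^jn)$.

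In characteristic zero, for integers $0\le a\le\log d$, let
\[
P_a=\sum_i\ \sum_{2^a\le k<2^{a+1}}\frac{(-1)^{k-1}(tx_i)^k}{k}.
\]
Modulo $t^{d+1}$, the product in \eqref{eq:gen} equals $\prod_a\sum_{j\le d/2^a}P_a^j/j!$. Each factor has degree at most $2d$ in $t$. For a fixed value of $t$, two uses of Horner's rule give each factor a formula of size at most $2dn$. Interpolation at $O(d\log d)$ values of $t$ extracts $e_d^n$.
\end{proof}

In particular, for fixed $d$, the polynomial $e_d^n$ has formulas of linear size if and only if the characteristic is zero or greater than $d$.

\section{Products of Affine Polynomials}\label{sec:products}
In this section, $\FF$ is algebraically closed of characteristic $p$. For a finite nonempty down-set $D\subseteq\NN^n$, let
\[
A_D=\FF[x]/(x^\alpha:\alpha\notin D),\qquad T_D=\operatorname{span}\{x^\alpha:\alpha\in\Gamma\cap D\}\subseteq A_D.
\]
Let $G_D\subseteq A_D$ consist of the classes of all products of affine polynomials with nonzero constant terms. Both halves of Theorem~\ref{thm:main} come from the following description.

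\begin{theorem}\label{thm:structure}
The set $G_D$ is a group under multiplication, and
\begin{equation}\label{eq:param}
G_D=\Big\{t_0\prod_{0\ne\alpha\in\Gamma\cap D}E(t_\alpha x^\alpha)\;:\;t_0\in\FF^\times,\ t_\alpha\in\FF\Big\}.
\end{equation}
Moreover, there is an $m$ such that every element of $G_D$ is the class of a product of $m$ affine polynomials.
\end{theorem}
\begin{proof}
We first factor a single affine polynomial. For $u\in\ZZ_p$, the series $E(z)^u=1+uz+\cdots$ has coefficients in $\ZZ_p$. Matching coefficients in order of degree, we find $u_\alpha\in\ZZ_p$ such that
\[
(1-z_1-\dots-z_n)^{-1}=\prod_{\alpha\ne0}E(z^\alpha)^{u_\alpha}.
\]
Every nonzero $\alpha$ is uniquely of the form $p^j\beta$ with $\beta\notin p\NN^n$. Take logarithms, compare the coefficients of $z^{p^j\beta}$, and multiply by $p^j$. This gives
\[
\sum_{i=0}^jp^iu_{p^i\beta}=\frac1{|\beta|}\binom{p^j|\beta|}{p^j\beta}.
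\]
The right side has valuation $\nu_\beta=c(\beta)-v_p(|\beta|)$ for every $j$. Hence the limit $\Lambda_\beta=\sum_{i\ge0}p^iu_{p^i\beta}\in\ZZ_p$ also has valuation $\nu_\beta$. By the definition of $\Gamma$,
\begin{equation}\label{eq:nu}
p^j\beta\in\Gamma\iff j\ge\nu_\beta.
\end{equation}

Modulo $p$, we have $E(z^{p^i\beta})=E(z^\beta)^{p^i}$. Put $\mathcal B=D\setminus p\NN^n$ and substitute $z_i=a_ix_i$, where $a\in\FF^n$. In $A_D$ we obtain
\[
1-\sum_ia_ix_i=\prod_{\beta\in\mathcal B}E\big(-\Lambda_\beta[a^\beta];x^\beta\big).
\]
Thus the group homomorphism
\[
W(\FF)^{\mathcal B}\to A_D^\times,\qquad w\mapsto\prod_{\beta\in\mathcal B}E(-\Lambda_\beta w_\beta;x^\beta)
\]
sends $\chi(a)=([a^\beta])_{\beta\in\mathcal B}$ to $1-\sum_ia_ix_i$. As $w_\beta$ varies, $-\Lambda_\beta w_\beta$ runs over all Witt vectors whose first $\nu_\beta$ coordinates vanish. By \eqref{eq:nu}, the image of the homomorphism is the right side of \eqref{eq:param} with $t_0=1$. Its kernel contains $p^sW(\FF)^{\mathcal B}$ whenever $p^s$ exceeds all degrees in $D$. It remains to show that, modulo $p^s$, every element of $W(\FF)^{\mathcal B}$ is a sum of boundedly many vectors $\chi(a)$.

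We begin modulo $p$, where $\chi(a)$ becomes $(a^\beta)_\beta\in\FF^{\mathcal B}$. The first partial derivatives of this map, taken at all points $a$, span $\FF^{\mathcal B}$. Otherwise, some nonzero polynomial with exponents in $\mathcal B$ would have all its partial derivatives equal to zero, which would force its exponents into $p\NN^n$. Consequently, the sum of $|\mathcal B|$ copies of this map, in separate variables, has a surjective differential at some point. By (G1), its image contains a dense open set $U$. For every $y$, the sets $U$ and $y-U$ meet, so $U+U=\FF^{\mathcal B}$.

Every element of $W(\FF)^{\mathcal B}$ is therefore congruent modulo $p$ to a sum of $2|\mathcal B|$ vectors $\chi(a)$. Repeating this $s$ times writes it as $\sum_{j<s}p^jh_j$ modulo $p^s$, where each $h_j$ is such a sum.
\end{proof}

This gives the characteristic-$p$ counterpart of the result of \cite{Shp02}.

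\begin{corollary}\label{cor:sym}
Let $f$ be a form of degree $d\ge1$. There are linear forms $L=(L_1,\dots,L_m)$ with $e_d^m(L)=f$ and $e_j^m(L)=0$ for $0<j<d$ if and only if every exponent of $f$ lies in $\Gamma$.
\end{corollary}
\begin{proof}
By \eqref{eq:gen}, such forms exist exactly when $1+f\in G_D$ for $D=\{\alpha:|\alpha|\le d\}$. The product in \eqref{eq:param} equals $1+f$ exactly when $t_0=1$, the $t_\alpha$ with $0<|\alpha|<d$ vanish, and $f=\sum_{\alpha\in\Gamma,\,|\alpha|=d}t_\alpha x^\alpha$.
\end{proof}

For example, in characteristic two, $x_1x_2x_3$ has no such representation, but its square does.

From now on, fix $n$ and $d$, and let $\Delta=\{\alpha:|\alpha|\le d\}$. We abbreviate $A_\Delta,T_\Delta,G_\Delta$ to $A,T,G$, and we write
\[
K=K_p(n,d),\qquad\kappa=\kappa_p(n,d),\qquad N=\dim A=\binom{n+d}{d},\qquad\gamma=\dim T=|\Gamma\cap\Delta|.
\]
The group $G$ is an irreducible constructible subgroup of $A^\times$, so it is closed and connected. It spans $A$, because it contains every $1+x_i$. Let $\rho$ be the least $k$ for which $g_1T+\dots+g_kT=A$ for some $g_1,\dots,g_k\in G$.

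\begin{lemma}\label{lem:sandwich}
We have $\kappa\le K\le2\rho$.
\end{lemma}
\begin{proof}
For a nonempty down-set $D\subseteq\Delta$, let $Y_{D,k}$ be the closure of the set of sums of $k$ elements of $G_D$. By \eqref{eq:param}, it is the closure of the image of a polynomial map in $k|\Gamma\cap D|$ variables. Affine polynomials with nonzero constant term are dense among all affine polynomials, so the class of every $f\in\border{k}$ lies in $Y_{D,k}$. If $k|\Gamma\cap D|<|D|$, then $Y_{D,k}\ne A_D$, and some polynomial with exponents in $D$ is not in $\border{k}$. This proves $\kappa\le K$.

For the other inequality, suppose that $g_1T+\dots+g_\rho T=A$. Let $\psi$ be the parametrization in \eqref{eq:param}. At $(1,0,\dots,0)$, its differential has image $T$. By (G1), the sums $\sum_ig_i\psi(t^{(i)})$ are dense in $A$.

Take $m$ from Theorem~\ref{thm:structure}. Let $P_y$ be the sum of $\rho$ products of $m$ affine polynomials whose coefficients are listed in $y\in\FF^M$, and let $\pi(y)$ be its class in $A$. We have just shown that $\pi$ has dense image. So its fibers over some dense open set $U\subseteq A$ are nonempty and have dimension $M-N$.

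Given $f$ of degree at most $d$, put $f_\varepsilon(x)=\varepsilon^df(x/\varepsilon)$, which is a polynomial in $\varepsilon$ and $x$. Choose $h\in U$ with $f_0+h\in U$. Then choose $y',y_0$ with $\pi(y')=h$ and $\pi(y_0)=f_0+h$. Let $Z$ be an irreducible component through $(y_0,0)$ of
\[
\{(y,\varepsilon)\in\FF^{M+1}:\pi(y)=f_\varepsilon+h\}.
\]
By (G2), $\dim Z\ge M+1-N$. This exceeds the dimension of the fiber of $\pi$ over $f_0+h$, so $\varepsilon\ne0$ on a dense subset of $Z$. On $Z$ we have $P_y-P_{y'}=f_\varepsilon+\sum_{j>d}R_j$, where $R_j$ is a form of degree $j$ whose coefficients are polynomials in $y$. For $\varepsilon\ne0$,
\[
\varepsilon^{-d}\big(P_y(\varepsilon x)-P_{y'}(\varepsilon x)\big)=f+\sum_{j>d}\varepsilon^{j-d}R_j.
\]
The left side is a sum of $2\rho$ products of $m$ affine polynomials. The right side is regular on $Z$ and equals $f$ at $(y_0,0)$. Hence $f\in\border{2\rho}$.
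\end{proof}

We now give two bounds on $\rho$. Both use the torus $(\FF^\times)^n$, which acts on $A$ by scaling the variables and preserves $G$ and $T$. A subspace that is stable under the torus is spanned by monomials. If it is also stable under multiplication by $G$, then it is a monomial ideal. The quotient by such an ideal is either zero or $A_D$ for a nonempty down-set $D\subseteq\Delta$. In $A_D$, the image of each $gT$ has dimension $|\Gamma\cap D|$.

The first bound uses the exchange argument from the stationarity lemma of \cite{BC23}.

\begin{lemma}\label{lem:stationary}
We have $\rho\le\kappa+\gamma$.
\end{lemma}
\begin{proof}
Write $V(g_1,\dots,g_k)=\sum_ig_iT$, and let $a_k$ be the dimension of $T\cap V(g_1,\dots,g_k)$ for a general tuple in $G^k$. The sequence $a_k$ is nondecreasing and lies between $0$ and $\gamma$. So $a_k=a_{k+1}$ for some $k$ with $\lfloor\kappa\rfloor\le k\le\lfloor\kappa\rfloor+\gamma$. We show that $\rho\le k$.

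For a general tuple, adding one more general element leaves $T\cap V(g_1,\dots,g_k)$ unchanged. We may therefore exchange any $g_i$ for a new general element without changing this intersection. After $k$ exchanges, we see that it is one fixed subspace $T_0$ for all general tuples. In particular, $T_0$ is stable under the torus.

Let $I$ be the span of the spaces $hT_0$ with $h\in G$. It is a monomial ideal. For each $h$, a general tuple satisfies $T_0\subseteq V(h^{-1}g_1,\dots,h^{-1}g_k)$. Finitely many $h$ suffice to span $I$, so $I\subseteq V(g_1,\dots,g_k)$ for a general tuple.

Now take general $g_0,\dots,g_k$. For each $i$, the sum $\sum_{j\ne i}g_jT$ contains $I$ and meets $g_iT$ in $g_iT_0\subseteq I$. Hence the images of the $k+1$ spaces $g_iT$ in $A/I$ form a direct sum. If $A/I=A_D$ is nonzero, this gives $(k+1)|\Gamma\cap D|\le|D|$, contrary to $k+1>\kappa$. Thus $I=A$, and $V(g_1,\dots,g_k)=A$.
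\end{proof}

For $1\le r\le N$, let $\mu(r)$ be the minimum of $|\Gamma\cap D|$ over the down-sets $D\subseteq\Delta$ of size $r$. We have $1\le\mu(r)\le r$. Deleting a maximal element of a down-set shows that $\mu$ is nondecreasing.

\begin{lemma}\label{lem:borel}
We have $\rho\le\sum_{r=1}^N1/\mu(r)$.
\end{lemma}
\begin{proof}
Let $V\subseteq A$ be a subspace of codimension $r\ge1$, and let $b=\max_{g\in G}\dim\big((V+gT)/V\big)$. Consider the subspaces $V'$ of codimension $r$ such that $\dim\big((V'+gT)/V'\big)\le b$ for all $g\in G$. They form a nonempty closed subset of the Grassmannian, which is stable under the connected solvable group $G\rtimes(\FF^\times)^n$. By (G3), this subset contains a monomial ideal. Hence $b\ge\mu(r)$.

Start from $V=0$, and repeatedly add a translate $gT$ that increases the dimension the most. A step from codimension $r$ to codimension $r'$ has $r-r'\ge\mu(r)$, so $\sum_{r'<j\le r}1/\mu(j)\ge1$. Summing over the steps proves the lemma.
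\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sandwich} gives $K\ge\kappa\ge N/\gamma$. We prove (a)--(c), and in each case we show that $K=O(\kappa)$.

\emph{Part (a).} A nonzero $\alpha$ lies in $\Gamma$ exactly when $v_p((|\alpha|-1)!)\le v_p(\alpha_1!\cdots\alpha_n!)$. This holds whenever $|\alpha|\le p$. So for $d\le p$, we have $T=A$, $\rho=1$ and $K\le2$. For $d\ge p$, every polynomial of degree at most $d$ can be written as $\sum_{|\alpha|\le d-p}x^\alpha g_\alpha$ with $\deg g_\alpha\le p$. Therefore $K\le2\binom{n+d-p}{n}$.

On the other hand, a vector in $\{0,1\}^n$ lies in $\Gamma$ only if $|\alpha|\le p$. Taking $D=\{0,1\}^n\cap\Delta$ gives, for fixed $d\ge p$,
\[
\kappa\ge\sum_{j\le d}\binom nj\Big/\sum_{j\le p}\binom nj=\Omega(n^{d-p}).
\]

\emph{Part (b).} Fix $n\ge2$ and put $\theta=\log_p\lambda$. Lemma~\ref{lem:count} shows that $\gamma=\Theta(d^\theta)$, so $\kappa=\Omega(d^{n-\theta})$. Lemma~\ref{lem:downsets} gives an $\eta>0$ with $1/\mu(r)=O(d^{n-\theta-n\eta}\,r^{\eta-1})$. Since $N=O(d^n)$, Lemmas~\ref{lem:sandwich} and~\ref{lem:borel} give $K=O(d^{n-\theta})$. The inequality $\lambda<p^n$ follows from Lemma~\ref{lem:gap}.

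\emph{Part (c).} Suppose that $d$ has $a$ digits in base $p$. By \eqref{eq:legendre}, every nonzero $\alpha\in\Gamma\cap\Delta$ satisfies
\[
\sum_is_p(\alpha_i)\le s_p(|\alpha|)+(p-1)v_p(|\alpha|)\le(p-1)a.
\]
Counting the arrays of $na$ digits with sum at most $(p-1)a$, we get
\[
\gamma\le\binom{na+(p-1)a}{(p-1)a}\le\big(3(n+1)\big)^{(p-1)a}.
\]
Let $u=\min\{n,d\}\ge2$ and $v=\max\{n,d\}$. Then $\log\gamma=O(\log u\log v)$, while $\log N\ge u\log(1+v/u)$. As $\log v\le(1+\log u)\log(1+v/u)$, we have $\log\gamma/\log N=O(\log^2u/u)$. Thus $\gamma=N^{o(1)}$ as $u\to\infty$. Since $N/\gamma\le\kappa\le N$, it follows that $\kappa=N^{1-o(1)}$ and $\gamma=o(\kappa)$. Lemmas~\ref{lem:sandwich} and~\ref{lem:stationary} now give $K\le(2+o(1))\kappa$.

Finally, by (c), there is a $u_0$ depending only on $p$ such that $K\le3\kappa$ whenever $n,d\ge u_0$. Parts (a) and (b) give $K=O(\kappa)$ for each of the finitely many values $d<u_0$ and $2\le n<u_0$. For $n=1$, every polynomial splits into affine factors, so $K=1$. We take $C_p$ to be the largest of these finitely many constants.
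\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the lower bound in (a), use the first paragraph of the proof of Lemma~\ref{lem:sandwich} with $D=\{0,1\}^n$. For the upper bound, we use the asymmetric covering codes of Cooper, Ellis and Kahng \cite{CEK02}. For fixed $p$, they give a family $\mathcal C$ of $O(2^n/n^p)$ subsets of $[n]$ such that every $S\subseteq[n]$ contains some $C\in\mathcal C$ with $|S\setminus C|\le p$. Every multilinear polynomial is then of the form $\sum_{C\in\mathcal C}g_C\prod_{i\in C}x_i$ with $\deg g_C\le p$. Its border top fan-in is at most $2|\mathcal C|$ by Theorem~\ref{thm:main}(a).

For (b), we may pass to the algebraic closure. Choose $D$ attaining $\kappa$. The map \eqref{eq:param} has degree at most $d+1$, so by (G4) the variety $Y_{D,k}$ has at most $(p(d+1))^{k|\Gamma\cap D|}$ points with coordinates in $\FF_p$. When $k<\kappa/(1+\log_p(d+1))$, this is less than $p^{|D|}$.
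\end{proof}

\appendix
\section{Counting Exponents in a Fixed Number of Variables}\label{sec:count}
This appendix proves the estimates used for Theorem~\ref{thm:main}(b). We fix $p$ and $n\ge2$, and all implied constants may depend on them. As before, $\theta=\log_p\lambda$.

Consider the directed multigraph on $\{0,\dots,n-1\}$ with $H_{ab}$ edges of length $1+b$ from $a$ to $b$. It has an edge from $a$ to $\lfloor a/p\rfloor$, given by the zero digit vector. For $a\le n-2$ it also has an edge from $a$ to $a+1$, because the required digit sum $(p-1)a+p$ is at most $n(p-1)$. So the graph is strongly connected, and it has more than one loop of length one at $0$.

Subdivide every edge into edges of length one. The resulting adjacency matrix is primitive, and its Perron root is an algebraic integer $z>1$. Restricting a Perron eigenvector to the original vertices gives a positive vector fixed by the matrix $H(z)$ of \eqref{eq:H}. The spectral radius of $H(z)$ is strictly decreasing in $z$, so this root is $\lambda$. By the Perron--Frobenius theorem, the number $w_m$ of closed walks of length $m$ from $0$ satisfies $w_m=\Theta(\lambda^m)$.

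We view the edges of a walk as the successive digit vectors of some $\beta\in\NN^n$, least significant first, and its vertices as the carries. This gives
\begin{equation}\label{eq:walks}
w_m=\#\{(\beta,\ell)\in\NN^n\times\NN:\ |\beta|<p^\ell,\ \ell+c(\beta)=m\}.
\end{equation}

\begin{lemma}\label{lem:count}
For $m\ge0$, the number of $\alpha\in\Gamma$ with $|\alpha|<p^m$ is $\Theta(\lambda^m)$. Consequently, $\gamma=\Theta(d^\theta)$.
\end{lemma}
\begin{proof}
Send a pair counted in \eqref{eq:walks} to $\alpha=p^{c(\beta)}\beta$. Then $|\alpha|<p^m$ and $c(\alpha)=c(\beta)\le v_p(|\alpha|)$, so $\alpha\in\Gamma$. The map is injective, since $\alpha$ determines $c(\beta)$. This proves the lower bound.

Conversely, let $0\ne\alpha\in\Gamma$ with $|\alpha|<p^m$. Write $\alpha=p^j(\beta+\mathbf e_i)$, where $\mathbf e_i$ is a standard basis vector and $p\nmid\beta_i+1$. From
\[
\binom{|\beta|+1}{\beta+\mathbf e_i}=\frac{|\beta|+1}{\beta_i+1}\binom{|\beta|}{\beta}
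\]
we get $c(\alpha)=c(\beta)+v_p(|\beta|+1)$. Since $v_p(|\alpha|)=j+v_p(|\beta|+1)$, membership in $\Gamma$ means that $c(\beta)\le j$. With $\ell=m-j$, we have $|\beta|<p^\ell$ and $\ell+c(\beta)\le m$. The triple $(\beta,\ell,i)$ determines $\alpha$, so there are at most $n\sum_{k\le m}w_k=O(\lambda^m)$ such $\alpha$.
\end{proof}

Let $B_m=\binom{m+p-1}{m}$ be the number of vectors in $\NN^m$ with sum at most $p-1$. Since $B_0=1$ and $B_m/B_{m-1}\le p$, the sequence $p^m/B_m$ is nondecreasing and at least one. The next inequality will imply that thin boxes contain a larger proportion of points of $\Gamma$ than cubes do.

\begin{lemma}\label{lem:gap}
We have $\lambda<pB_{n-1}\le p^n$.
\end{lemma}
\begin{proof}
Put $B=B_{n-1}$. It suffices to show that $H(pB)$ has spectral radius less than one. There are three cases.

\emph{Case 1: $n=2$.} Here $pB=p^2$. For each $a$, we have $H_{a0}+H_{a1}=p^2$ and $H_{a1}>0$. So both row sums of $H(p^2)$ are less than one.

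\emph{Case 2: $n\ge3$ and $p=2$.} Here $pB=2n$ and $H_{ab}=\binom{n+1}{2b+1-a}$. Multiplying entry $(a,b)$ of $H(2n)$ by $(n+1)^{a-b}$ does not change the spectrum. The new entry is zero when $2b+1<a$, and otherwise it is at most
\[
\frac1{(2b+1-a)!}\Big(\frac{n+1}{2n}\Big)^{1+b}\le\frac{(2/3)^{1+b}}{(2b+1-a)!}.
\]
In a fixed row, number the indices $b$ with $2b+1\ge a$ by $i=0,1,\dots$ in increasing order. Then $b\ge i$ and $2b+1-a\ge2i$. Each row sum is therefore at most $\sum_{i\ge0}(2/3)^{1+i}/(2i)!<0.91$.

\emph{Case 3: $n\ge3$ and $p\ge3$.} The number of digit vectors with sum $s$ is at most $M(s)=\binom{n+s-1}{s}$, and $M(p-1)=B$. The ratios $M(s)/M(s-1)=(n+s-1)/s$ decrease with $s$. Let
\[
q=\frac{M(p-1)}{M(p-2)}=\frac{n+p-2}{p-1}\ge\frac{p+1}{p-1}.
\]
Then $M(s)\le Bq^{s-p+1}$ for all $s\ge0$. Taking $s=0$ gives $q^{p-1}\le B$. Summing over $pb-a\le s\le pb-a+p-1$ gives
\[
H_{ab}\le\frac{Bq^{pb-a}}{1-1/q}\le\frac{p+1}{2}\,Bq^{pb-a}.
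\]
Thus $H(pB)$ is bounded entrywise by a positive matrix of rank one. The spectral radius of that matrix is its trace, which is
\[
\frac{p+1}{2p}\sum_{b<n}\Big(\frac{q^{p-1}}{pB}\Big)^b<\frac{p+1}{2(p-1)}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:downsets}
There is an $\eta>0$, depending only on $n$ and $p$, such that every nonempty down-set $D\subseteq\Delta$ satisfies
\[
\frac{|D|}{|\Gamma\cap D|}=O\left(d^{\,n-\theta}\Big(\frac{|D|}{d^n}\Big)^\eta\right).
\]
\end{lemma}
\begin{proof}
Let $a=\lfloor\log_p(d+1)\rfloor$, $\xi=p^n/\lambda$, and $\tau=\lambda/(pB_{n-1})$. By Lemma~\ref{lem:gap}, $\tau<1$. Also, $1\le p^m/B_m\le\xi\tau$ for all $m<n$.

First consider a box $Q=\prod_i\{0,\dots,p^{a_i}-1\}$, where by symmetry we assume $a\ge a_1\ge\dots\ge a_n\ge0$. By Lemma~\ref{lem:count}, there are $\Omega(\lambda^{a_n})$ points $\alpha\in\Gamma$ with $|\alpha|<p^{a_n}$. We extend each of them by higher digits. At each position $j$ with $a_{m+1}\le j<a_m$, choose one of the $B_m$ digit vectors that are supported on the first $m$ coordinates and have sum at most $p-1$. This creates no new carries, and it preserves $v_p(|\alpha|)$ when $\alpha\ne0$. The result therefore lies in $\Gamma\cap Q$. Hence
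\begin{equation}\label{eq:box}
\frac{|Q|}{|\Gamma\cap Q|}=O\Big(\xi^{a_n}\prod_{m=1}^{n-1}(p^m/B_m)^{a_m-a_{m+1}}\Big)=O\big(\xi^a\tau^{a-a_n}\big).
\end{equation}

Now assign each $\alpha\in D$ to the box with $a_i=\lfloor\log_p(\alpha_i+1)\rfloor$. This box $Q$ is contained in $D$, and at most $p^n|Q|$ points are assigned to it. At most $(j+1)^n$ boxes have $a-\min_ia_i=j$. For such a box, $p^{n(a-j)}\le|Q|\le|D|$, so $j\ge j_0:=a-\frac1n\log_p|D|$. Apply \eqref{eq:box} to each box and use $|\Gamma\cap Q|\le|\Gamma\cap D|$. We obtain
\[
\frac{|D|}{|\Gamma\cap D|}=O\Big(\xi^a\sum_{j\ge\max\{0,j_0\}}(j+1)^n\tau^j\Big)=O\big(\xi^a\tau^{j_0/2}\big).
\]
Finally, $p^a=\Theta(d)$, $\xi^a=\Theta(d^{n-\theta})$, and $\tau^{j_0/2}=(|D|/p^{an})^\eta$ with $\eta=\frac1{2n}\log_p(1/\tau)$.
\end{proof}

\end{document}
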